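# Exact Hot Electron Magnetotransport in a Spin-Valve Transistor with Arbitrary Schottky Barrier Distributions at Finite Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collector currents of a spin-valve transistor are obtained exactly in a kinetic model with arbitrary barrier height distributions at both contacts. Spin-wave and phonon emission and absorption are included to all orders, together with the energy exchanged. Barrier inhomogeneity and hot electron spin polarization then cease to be separate effects. For ferromagnets whose spin-wave spectra have the same shape, we find in closed form the infimum of the magnetocurrent over all barrier distributions, at every temperature. A higher, equally sharp bound holds when the two contacts have the same distribution. For Gaussian barriers the polarization is derived rather than assumed, with an error bound valid at all temperatures. The coefficient of its $T^{3/2}$ law depends on the ratio of the barrier variances. With a uniform collector and identical layers the magnetocurrent instead falls linearly in $T$, with a slope that does not involve thermal spin waves.

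---

Giant magnetoresistance [1] made spin-dependent transport in magnetic multilayers a central subject, and the spin-valve transistor of Monsma *et al.* [2] extended it to hot electrons. These enter a metallic spin valve over one Schottky barrier and leave over another. Jansen *et al.* [3] found that the parallel collector current $I^P$ peaks near 200 K, while the anti-parallel current $I^{AP}$ keeps rising. The magnetocurrent $MC=(I^P-I^{AP})/I^{AP}$ falls to about 350% at room temperature. They attributed the rise of the currents to barrier inhomogeneity, and the fall of $MC$ to spin mixing by thermal spin waves.

Hong [4] reproduced these trends semi-quantitatively. He combined a Gaussian distribution of injection energies with a hot electron spin polarization assumed to decrease as $T^{3/2}$ or $T^2$, using zero-temperature mean free paths [5]. Hong and Anil Kumar [6] compared assumed polarization laws, including a linear one, with an assumed spin-flip probability, and called for a microscopic treatment. Vlutters *et al.* included elastic scattering in a Boltzmann calculation and measured the thermal attenuation [7,8]. Rashba [9] solved a related model in which the first inelastic collision removes the electron. To our knowledge, these theories either ignore the energy exchanged with a spin wave or discard the electron. Yet this energy is comparable to $k_BT$ and to the spread of the barriers, and it is known to matter in tunnel junctions [10].

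Here we keep the exchanged energy and solve the resulting model. The exact currents are given in Eq. (8), the two sharp bounds in Eqs. (10) and (15), and the temperature laws in Eqs. (17), (19) and (21).

The device is $Si/N/F_1/N/F_2/N/Si$. Let $D_e(E)$ and $D_c(E)$ be the fractions of the emitter and collector areas whose barrier lies below $E$. With $\beta=1/k_BT$, we require only that $L_j(s)=\int D_j(E)e^{-sE}dE$ be finite for $0<s\le\beta$. Thermionic emission injects unpolarized electrons with the distribution $D_e(E)e^{-\beta E}/L_e(\beta)$. Currents are given in units of the fixed emitter current. For uncorrelated contacts, an electron that crosses the base with net energy gain $\epsilon$ is collected with probability

$$W(\epsilon)=\frac1{L_e(\beta)}\int D_e(E)e^{-\beta E}D_c(E+\epsilon)\,dE. \tag{1}$$

For uniform barriers, with the emitter higher by $\Delta$, this is

$$W_\Delta(\epsilon)=\min\{1,e^{\beta(\Delta+\epsilon)}\}. \tag{2}$$

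Each $D_j$ is a superposition of steps, so every $W$ is a positive superposition of the $W_\Delta$.

As in Ref. [4], each layer is crossed once. In a ferromagnet of thickness $w$, majority and minority electrons leave the beam at rates $a$ and $b\ge a$ per unit length. These rates cover electron-hole pair creation and deflection out of the accepted directions. Spin-wave events that keep the electron in the beam have a spectrum $A(\omega)\ge0$. Let $n=(e^{\beta\omega}-1)^{-1}$, $N=\int An\,d\omega$, and let $\kappa=\int A\,d\omega>0$ be the spontaneous emission rate. The majority and minority fluxes obey

$$\begin{aligned}
\partial_z j_\uparrow(E)&=-(a+N)\,j_\uparrow(E)+\int A\,(n+1)\,j_\downarrow(E+\omega)\,d\omega,\\
\partial_z j_\downarrow(E)&=-(b+N+\kappa)\,j_\downarrow(E)+\int A\,n\,j_\uparrow(E-\omega)\,d\omega .
\end{aligned}\tag{3}$$

Phonons exchange energy in the same way without flipping the spin. Their spectrum, integrated over the base, is $B(\omega)$. All other spin-independent losses give a factor $h\le1$.

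The spectra are bounded and have bounded support, and $N$ and $\int Bn\,d\omega$ are finite. No rate depends on the electron energy. When temperatures are compared, $A$, $B$ and $b-a$ are held fixed. Deflection by thermal spin waves is compatible with this, since it adds equally to $a$ and $b$.

We solve Eq. (3) by the transformation $\int e^{sE}j(E)\,dE$, a standard device for counting exchanged energy [11]. The gain terms become

$$r_+(s)=\int A\,n\,e^{s\omega}d\omega,\qquad r_-(s)=\int A\,(n+1)\,e^{-s\omega}d\omega=r_+(\beta-s). \tag{4}$$

For each layer define

$$\begin{gathered}
d=\frac{b-a}2,\qquad \delta=d+\frac\kappa2,\qquad \Lambda=a+N+\delta,\qquad \bar r=\frac{r_++r_-}2,\qquad y=\frac{r_--r_+}2,\\
\rho^2=\delta^2+r_+r_-,\qquad C=\cosh\rho w,\qquad S=\frac{\sinh\rho w}\rho,\qquad t=C+S\bar r .
\end{gathered}\tag{5}$$

The transfer matrix of the layer is then

$$e^{-\Lambda w}\left[C+S\begin{pmatrix}\delta&r_-\\ r_+&-\delta\end{pmatrix}\right].$$

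Apart from the factor $e^{-\Lambda w}$, an unpolarized beam leaves $F_1$ with spin components $[t_1\pm S_1(\delta_1+y_1)]/2$. The layer $F_2$ transmits its majority and minority spins with total weights $t_2\pm S_2(\delta_2-y_2)$. Let $g^{P,AP}(d\epsilon)\ge0$ be the probability of crossing the base with gain $\epsilon$. Its transform is

$$G^{P,AP}(s)=\int e^{s\epsilon}g^{P,AP}(d\epsilon)=H\left[t_1t_2\pm S_1S_2(\delta_1+y_1)(\delta_2-y_2)\right], \tag{6}$$

where the phonons contribute only to the common factor

$$H=h\,e^{-\Lambda_1w_1-\Lambda_2w_2}\exp\int B\left[n(e^{s\omega}-1)+(n+1)(e^{-s\omega}-1)\right]d\omega. \tag{7}$$

By Eq. (1), $\int We^{-s\epsilon}d\epsilon=L_e(\beta-s)L_c(s)/L_e(\beta)$. Inversion gives the exact currents

$$I^{P,AP}=\int W\,dg^{P,AP}=\frac1{2\pi i\,L_e(\beta)}\int_{s_0-i\infty}^{s_0+i\infty}L_e(\beta-s)L_c(s)\,G^{P,AP}(s)\,ds, \tag{8}$$

for any $0<s_0<\beta$. The integral converges absolutely, because $G$ is bounded on the contour and each $L_j$ is $O(1/|s|)$.

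The substitution $s\to\beta-s$ reverses $y$ and leaves $H$, $S$ and $t$ unchanged, so it exchanges the two ferromagnets in Eq. (6). Running the device backwards therefore multiplies both currents by $L_e(\beta)/L_c(\beta)$ and leaves $MC$ unchanged. This is a spin-resolved form of Ebers–Moll reciprocity [12].

We next determine how small the barriers can make the magnetocurrent. It is convenient to use

$$\Pi=\frac{I^P-I^{AP}}{I^P+I^{AP}},\qquad MC=\frac{2\Pi}{1-\Pi}. \tag{9}$$

Suppose the two spectra have the same shape, $A_1/\kappa_1=A_2/\kappa_2$. Their strengths, the loss rates, the thicknesses and the phonon spectrum are arbitrary. *Then, at every temperature,*

$$\inf_{D_e,D_c}\Pi=\Pi_0(T)\equiv\lambda_1\lambda_2\left[d_1d_2+\min(\kappa_1d_2,\kappa_2d_1)\right], \tag{10}$$

*where*

$$\lambda_i=\frac1{\rho_{i0}\coth(\rho_{i0}w_i)+N_i+\kappa_i/2},\qquad \rho_{i0}^2=\delta_i^2+N_i(N_i+\kappa_i). \tag{11}$$

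*For spectra of different shapes, $\Pi\ge\lambda_1\lambda_2d_1d_2$. In particular, no barrier distribution can make $MC$ negative.* Note that $\lambda_i=S_i(0)/t_i(0)$.

To prove this, call $f(s)=\int e^{s\epsilon}\mu(d\epsilon)$ a *weight* if $\mu\ge0$. For signed $\mu$, write $f\succeq0$ if $\int W_\Delta\,d\mu\ge0$ for every $\Delta$. This property is preserved by positive superposition. It is also preserved by multiplication by a weight, because a translate of $W_\Delta$ is another $W_{\Delta'}$. The functions $r_\pm$, $C$, $S$, $t$ and $H$ are weights, as their power series show. We need two facts, in which $X=e^{\beta(\Delta+\epsilon)}$.

(i) For $\omega,\omega'>0$, the functions $e^{s\omega'}-1$ and $1-e^{(s-\beta)\omega}$ are $\succeq0$, and so is their product. The first statement holds because $W_\Delta$ is nondecreasing. The other two hold because

$$W_\Delta(\epsilon)-e^{-\beta\omega}W_\Delta(\epsilon+\omega)=\min(1,X)-\min(e^{-\beta\omega},X)$$

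is nonnegative and nondecreasing in $\epsilon$.

(ii) If $f$ is a weight and $f(0)=f(\beta)$, then $f(0)-f\succeq0$. Indeed, the mean of $X$ under $\mu/f(0)$ is $e^{\beta\Delta}$. Since $\min(1,X)$ is concave, Jensen's inequality gives $\int W_\Delta\,d\mu\le f(0)W_\Delta(0)$.

Now put $u=1/2-y/\kappa$ and $v=1-u$. From Eq. (4),

$$\begin{aligned}
2\kappa u&=\int A\left[(n+1)e^{-s\omega}+n\right](e^{s\omega}-1)\,d\omega,\\
2\kappa v&=\int A\,(n+1)(1+e^{-s\omega})(1-e^{(s-\beta)\omega})\,d\omega .
\end{aligned}\tag{12}$$

By (i), $v_1$, $u_2$ and $v_1u_2$ are all $\succeq0$. Also $\delta_1+y_1=d_1+\kappa_1v_1$ and $\delta_2-y_2=d_2+\kappa_2u_2$. For equal shapes, $v_1+u_2=1$ and we set $m=\min(\kappa_1d_2,\kappa_2d_1)$. Otherwise we set $m=0$. With $Q=d_1d_2+m$, both cases give

$$Y\equiv(\delta_1+y_1)(\delta_2-y_2)-Q=(\kappa_1d_2-m)v_1+(\kappa_2d_1-m)u_2+\kappa_1\kappa_2v_1u_2\succeq0 .$$

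Next, let a subscript $0$ denote the value at $s=0$, and regard $C$ and $S$ as functions of the thickness $z$. Since $\partial_z(C_0S-S_0C)=(\rho_0^2-\rho^2)SS_0$,

$$t_0S-S_0t=(\bar r_0-\bar r)\,SS_0+(\rho_0^2-\rho^2)\int_0^wS(z)S_0(z)\,dz. \tag{13}$$

Both $\bar r$ and $\rho^2$ are weights, symmetric under $s\to\beta-s$. Fact (ii) therefore gives $S-\lambda t\succeq0$ for each layer. Finally, Eq. (6) yields

$$\begin{aligned}
&\tfrac12\left[(G^P-G^{AP})-Q\lambda_1\lambda_2(G^P+G^{AP})\right]\\
&\qquad=H\left\{S_1S_2Y+Q(S_1-\lambda_1t_1)S_2+Q\lambda_1t_1(S_2-\lambda_2t_2)\right\}\succeq0 .
\end{aligned}\tag{14}$$

Every $W$ is a positive superposition of the $W_\Delta$, so $\Pi\ge Q\lambda_1\lambda_2$.

For sharpness, take uniform barriers. As $\Delta\to+\infty$, $W_\Delta\to1$. The currents tend to $G(0)$, and $\Pi\to\lambda_1\lambda_2(d_1+\kappa_1)d_2$. As $\Delta\to-\infty$, $e^{-\beta\Delta}W_\Delta\to e^{\beta\epsilon}$. The currents become proportional to $G(\beta)$, and $\Pi\to\lambda_1\lambda_2d_1(d_2+\kappa_2)$. The smaller limit is $\Pi_0$, which completes the proof.

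Using $G(0)$ amounts to ignoring the exchanged energy. For two layers of one material, that approximation is thus the exact worst case over all barriers. When $d_1,d_2>0$, the bound decreases strictly with $T$, because each $N_i$ increases.

A stronger bound holds for matched contacts. *For spectra of the same shape,*

$$\inf_{D_e=D_c}\Pi=\Pi_{1/2}(T)\equiv\prod_{i=1,2}\frac{\delta_i}{\sqrt{\delta_i^2+R_i^2}\,\coth\!\big(w_i\sqrt{\delta_i^2+R_i^2}\big)+R_i}, \tag{15}$$

*where $R_i=\int A_i(\omega)\,d\omega/[2\sinh(\beta\omega/2)]$.*

To see this, take $s=\beta/2+iq$ in Eq. (8). Then $L_e(\beta-s)L_c(s)=|L_e(s)|^2$ and $H>0$. Moreover, $r_-$ is the complex conjugate of $r_+$, and $|r_+|\le R$. Hence $\rho$ is real and exceeds $|\bar r|$, so that $S>0$ and

$$0<t/S=\rho\coth\rho w+\bar r\le\sqrt{\delta^2+R^2}\,\coth\!\big(w\sqrt{\delta^2+R^2}\big)+R .$$

The $y_i$ are imaginary and $y_1/\kappa_1=y_2/\kappa_2$, so $\mathrm{Re}\,[(\delta_1+y_1)(\delta_2-y_2)]\ge\delta_1\delta_2$. The real part of the integrand for $I^P-I^{AP}$ is therefore at least $\Pi_{1/2}$ times the integrand for $I^P+I^{AP}$. This proves $\Pi\ge\Pi_{1/2}$. Equation (17) below shows that equality is approached by equal Gaussians of increasing width.

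The two bounds can differ greatly. For identical layers and $T\to0$, Eq. (10) corresponds to $MC\le(b-a)/\kappa$ at any thickness. Equation (15) corresponds to $MC=2\sinh^2\delta w$, which grows exponentially. For $\kappa=b-a$ and $\delta w=2$, the two formulas give 93% and about 2600% for the same base. A minority electron that emits a spin wave becomes a majority electron. It spoils the contrast if it is collected, and matched barriers reject it.

We turn to Gaussian barrier distributions. Let the variances be $\sigma_e^2$ and $\sigma_c^2$, with $\sigma^2=\sigma_e^2+\sigma_c^2>0$, and let the emitter mean exceed the collector mean by $\Delta$. Thermionic weighting lowers the emitter mean by $\beta\sigma_e^2$ [13]. Put

$$z_e=\frac{\beta\sigma_e^2-\Delta}\sigma,\qquad z_c=\frac{\beta\sigma_c^2+\Delta}\sigma,\qquad M(z)=\int_0^\infty e^{-zx-x^2/2}dx .$$

Then

$$W(\epsilon)=\int\min(1,e^{\beta\eta})\,e^{-(\eta-\epsilon+\sigma z_e)^2/2\sigma^2}\frac{d\eta}{\sqrt{2\pi}\,\sigma}.$$

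Splitting the integral at $\eta=0$ gives

$$W(0)=\frac{e^{-z_e^2/2}}{\sqrt{2\pi}}\left[M(z_e)+M(z_c)\right],\qquad \theta\equiv\frac{W'(0)}{\beta W(0)}=\frac{M(z_c)}{M(z_e)+M(z_c)} . \tag{16}$$

A convolution of log-concave functions is log-concave [14], so $W$ is log-concave. On the other hand, $We^{\epsilon^2/2\sigma^2}$ is a positive superposition of exponentials, and hence log-convex. Comparing each logarithm with its tangent at zero gives

$$e^{\theta\beta\epsilon-\epsilon^2/2\sigma^2}\le W(\epsilon)/W(0)\le e^{\theta\beta\epsilon}.$$

We integrate against $g$ and use Jensen's inequality on the left. *At every temperature,*

$$I^{P,AP}=W(0)\,H\,t_1t_2\,(1\pm P_1P_2)\,e^{-\chi^{P,AP}},\qquad 0\le\chi^{P,AP}\le\frac{\partial_s^2G^{P,AP}}{2\sigma^2G^{P,AP}}, \tag{17}$$

*where all functions of $s$ are evaluated at $s=\theta\beta$, and*

$$P_1=\frac{\delta_1+y_1}{\rho_1\coth\rho_1w_1+\bar r_1},\qquad P_2=\frac{\delta_2-y_2}{\rho_2\coth\rho_2w_2+\bar r_2}. \tag{18}$$

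The spin factors of Ref. [4] also reduce to the form $1\pm P_1P_2$. Equation (18) supplies the polarizations that were postulated there, and shows that they depend on the barriers through $\theta$. Since $\delta$ does not depend on $T$, their temperature dependence is spin mixing, weighted by the barriers. The correction $\chi$ is small when $\sigma$ exceeds the typical exchanged energy.

*For layers of one material and $\sigma_e=\sigma_c$, the product $P_1P_2$ decreases strictly at all temperatures.* Its numerator is $\delta^2-y^2>0$, and

$$r_\pm=\int A\,\frac{e^{\pm(\theta-1/2)\beta\omega}}{2\sinh(\beta\omega/2)}\,d\omega .$$

At fixed $\theta$, the rates $r_\pm$ increase strictly with $T$, and $|y|$ does not decrease. At fixed $T$, the quantities $\bar r$, $r_+r_-$ and $|y|$ do not decrease with $|\theta-1/2|$. It remains to show that $|\theta-1/2|$ does not decrease with $T$. We have $\theta/(1-\theta)=M(z_c)/M(z_e)$. The difference $z_c-z_e$ is constant, and both arguments fall as $T$ rises. Because $\ln M$ is convex and decreasing, $|\ln M(z_c)-\ln M(z_e)|$ cannot decrease, as required.

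For the low-temperature law, let $\sigma_e,\sigma_c>0$. Suppose $A_i\sim\alpha_i\omega^{p-1}$ and $B=O(\omega^{p-1})$ as $\omega\to0$, with $p>1$. Quadratic spin waves with constant coupling have $p=3/2$. Since $M(z)\sim1/z$, we have $\theta\to\theta_0=\sigma_e^2/\sigma^2$. Expanding $n$ in a geometric series gives

$$r_+\sim\alpha\Gamma(p)(k_BT)^p\zeta(p,1-\theta_0),\qquad r_-\sim\alpha\Gamma(p)(k_BT)^p\zeta(p,\theta_0),$$

where $\zeta(p,x)=\sum_{k\ge0}(k+x)^{-p}$ is the Hurwitz zeta function. Each $s$ derivative of $r_\pm$, or of the phonon term $\int B[ne^{s\omega}+(n+1)e^{-s\omega}]d\omega$, supplies one more power of $T$. Thus $\chi=O(T^{p+2})$. With $P_i^0=\tanh\delta_iw_i$, expansion of Eq. (18) yields

$$\begin{gathered}
\Pi=P_1^0P_2^0\left\{1-\Gamma(p)(k_BT)^p\left[c_1(\theta_0)+c_2(1-\theta_0)\right]+o(T^p)\right\},\\
c_i(\theta)=\frac{\alpha_i}{2\delta_i}\left[(1+P_i^0)\,\zeta(p,1-\theta)-(1-P_i^0)\,\zeta(p,\theta)\right].
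\end{gathered}\tag{19}$$

For identical layers, $c_1(\theta_0)+c_2(1-\theta_0)=(\alpha P^0/\delta)[\zeta(p,\theta_0)+\zeta(p,1-\theta_0)]$. This is smallest for equal variances. Even then it is $2^p-1$ times the value obtained by setting both flip rates equal to $N$. It diverges as either contact becomes uniform.

The divergence signals a different law, and it concerns the barrier model of Ref. [4], where the collector has a single height $\psi$. Take identical layers and $B=0$. Let $A\sim\alpha\omega^{p-1}$ be log-concave, as it is for a power law with a cutoff. Let the emitter distribution be Gaussian, possibly truncated, with $\psi$ in the interior of its support. *Then $MC$ falls linearly in $T$.*

By reciprocity we may run the device backwards, with a uniform emitter at $\psi$ and a collector described by $D_e$. The currents are then

$$\int_0^\infty d\xi\,e^{-\xi}\int g(d\epsilon)\,D_e(\psi+\xi k_BT+\epsilon).$$

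Apart from a common loss factor, the rates in Eq. (3) differ from their $T=0$ values by $O(N)=O(T^p)$. Hence $g$ differs from its $T=0$ value by $o(T)$ in total variation. The currents are therefore proportional to $F(\psi)+k_BT\,F'(\psi)+o(T)$, where $F(E)=\int g_{T=0}(d\epsilon)D_e(E+\epsilon)$.

Define $f_0=D_e$ and $f_{k+1}(E)=\kappa^{-1}\int A(\omega)f_k(E-\omega)\,d\omega$. Also put $\gamma_\uparrow=e^{-aw}$, $\gamma_\downarrow=e^{-(b+\kappa)w}$ and $\gamma_f=\kappa(\gamma_\uparrow-\gamma_\downarrow)/2\delta$. Equation (6) with $r_+=0$ gives, up to the factor $h/2$,

$$\begin{aligned}
F^P&=(\gamma_\uparrow^2+\gamma_\downarrow^2)f_0+\gamma_f(\gamma_\uparrow+\gamma_\downarrow)f_1,\\
F^{AP}&=2\gamma_\uparrow\gamma_\downarrow f_0+\gamma_f(\gamma_\uparrow+\gamma_\downarrow)f_1+\gamma_f^2f_2 .
\end{aligned}\tag{20}$$

Let $\ell_k=f_k'/f_k$. Then $\ell_{k+1}(\psi)$ is an average of $\ell_k$ over energies below $\psi$. The function $f_0$ is log-concave, strictly so near $\psi$, and $f_1$ is log-concave [14]. Hence $\ell_0<\ell_1\le\ell_2$ at $\psi$.

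Each $(\ln F)'$ is a weighted mean of the $\ell_k$. For $F^P$ the mean involves only $\ell_0$ and $\ell_1$. For $F^{AP}$ it gives strictly less weight to $\ell_0$, since $2\gamma_\uparrow\gamma_\downarrow<\gamma_\uparrow^2+\gamma_\downarrow^2$. Consequently

$$MC(T)=MC(0)-\left[1+MC(0)\right]\nu\,k_BT+o(T),\qquad \nu=\frac{d}{dE}\ln\frac{F^{AP}}{F^P}\bigg|_{E=\psi}>0. \tag{21}$$

This term dominates both the $T^{3/2}$ and the $T^2$ form used in Ref. [4]. Its coefficient contains only zero-temperature rates.

The measured trends can now be separated by cause. Equation (21) shows that a falling magnetocurrent needs no thermal scattering in the base. A falling current does need it. If $g$ does not depend on $T$, each current is the mean of a nondecreasing function $F(E)$ over the injected distribution. Then $dI/d\beta=-\mathrm{Cov}(E,F)\le0$ for every barrier distribution.

With thermal spin waves, a maximum of $I^P$ does occur. Take Gaussian barriers with $\sigma_e>0$, and identical layers with $d>0$ and temperature-independent $a$ and $h$. *For any $T_2>0$ and all sufficiently large $w$, $I^P$ has a maximum between $0$ and $T_2$.*

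First, $I^P\to0$ as $T\to0$. This follows from Eq. (17), since $W(0)\to0$ and, by convexity, $G(\theta\beta)\le\max[G(0),G(\beta)]\le1$. Second, at $T_2$ we have $I^P\le G^P(0)=O(e^{-2(a+K)w})$, where $K=N+\delta-\rho_0$. Here $K>0$, because $(N+\delta)^2-\rho_0^2=2Nd$. Choose $T_1<T_2$ with $N(T_1)<K$. The unscattered majority electrons alone contribute a fixed positive multiple of $e^{-2[a+N(T_1)]w}$ at $T_1$. Thus $I^P(T_1)>I^P(T_2)$ for large $w$, which proves the claim. If $dMC/dT<0$ at the maximum, $I^{AP}=I^P/(1+MC)$ is still rising there, as observed [3].

These results are exact within the stated model, and we have not fitted them to data. The model omits the repeated passages caused by elastic backscattering, which Ref. [7] treats. It also omits the energy dependence of the rates. If the loss rates in $F_i$ deviate from constants by at most $\eta_i$, the weight of each electron history, and hence each current, changes by a factor between $e^{\pm(\eta_1w_1+\eta_2w_2)}$. Equation (19) applies to a real contact only while the shifts $\beta\sigma_j^2$ stay within the Gaussian range of its distribution.

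In conclusion, we have solved the finite-temperature spin-valve transistor for arbitrary barrier distributions, keeping the energy exchanged with spin waves and phonons to all orders. The barriers select which spin-wave events reach the collector. They therefore affect the size of the magnetocurrent, the coefficient of its temperature law, and even the exponent of that law. Measuring one base with matched and with mismatched contacts would test these results directly.
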